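\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mod}{\mathcal{P}}
\newcommand{\xiu}{\xi^{\uparrow}}
\newcommand{\Piu}{\Pi^{\uparrow}_X}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
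\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\rl}{\underline{r}_n}

\begin{document}

\title[Minimax estimation of the monotone part]{The minimax rate for estimating the monotone part of Chatterjee's rank correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monotone part $\xiu$ of Chatterjee's rank correlation is the share of the variation of a response that increasing functions of a predictor can explain. For a single predictor, its plug-in estimator is known to be consistent. We ask how accurately $\xiu$ can be estimated from $n$ observations when there are $d$ predictors with bounded copula density and nothing is assumed about how the response depends on them. The minimax rate is $n^{-1/2}$ for $d=1$ and $n^{-1/d}$ for $d\ge3$. For $d=2$ it is $n^{-1/2}(\log n)^{3/4}$, up to a factor $\log\log n$. The plug-in estimator attains these rates without smoothing or tuning. Hence the parametric rate is available only for one predictor, and for $d\ge3$ no bias correction gains even a logarithmic factor, in contrast to the classical non-smooth functionals. The lower bound rests on a recursive construction that squares the statistical distance between two hypotheses in every step while keeping their monotone parts apart. It yields the same rates for the smallest error of a monotone classifier and for the violation of multivariate stochastic dominance.
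\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y$ be a non-degenerate real random variable with distribution $\mu$, let $X$ be a random vector in $\R^d$, and write $f_t=\1\{Y\ge t\}$. Chatterjee's rank correlation
\begin{equation}\label{eq:xi}
\xi(Y|X)=\frac{\int\Var\bigl(\E[f_t\mid X]\bigr)\,d\mu(t)}{\int\Var(f_t)\,d\mu(t)}
\end{equation}
measures the extent to which $Y$ is a function of $X$ \citep{DSS2013,Chatterjee2021,AC2021}. Its sensitivity to arbitrary functions has a price: $\xi$ is not weakly continuous, and it admits no informative confidence intervals with uniform coverage \citep{BD2025}. For $d=1$, \citet{Siburg2026} replaced the conditional expectation in \eqref{eq:xi} by the projection of $f_t$ onto the increasing functions of $X$. The resulting \emph{monotone part} $\xiu$ is an orthogonal component of $\xi$. It is weakly continuous on copulas, and its value $\xiu(\Prob_n)$ at the empirical distribution is a consistent estimator. The same definition can be made for every $d$, with the coordinatewise order on $\R^d$.

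\emph{The question.} Consistency says nothing about accuracy, and many applications of $\xi$, such as variable selection, involve several predictors. We therefore ask:
\begin{center}
\emph{How accurately can the monotone part be estimated, and can the plug-in estimator be beaten?}
\end{center}
There is good reason to expect that it can be beaten. Its standard deviation is $O(n^{-1/2})$ in every dimension (Remark~\ref{rem:bias}), so any larger error is bias. For non-smooth functionals such as the entropy or the $L^1$ distance of distributions on a large alphabet, part of the bias can be removed: the best estimator does with $n$ observations what the plug-in does with $n\log n$ \citep{VV2017,WY2016,JHW2018}.

\emph{Approach and main results.} We assume continuous marginals and a bounded copula density of $X$, and we put no restriction on the conditional distribution of $Y$ given $X$. Let
\begin{equation}\label{eq:rates}
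r_n=\begin{cases}n^{-1/2},&d=1,\\ n^{-1/2}(\log n)^{3/4},&d=2,\\ n^{-1/d},&d\ge3,\end{cases}
\qquad\qquad
\rl=\begin{cases}r_n,&d\ne2,\\ r_n/\log\log n,&d=2.\end{cases}
\end{equation}
We prove the following.
\begin{enumerate}
\item The plug-in estimator has error $O(r_n)$, uniformly over the model (Theorem~\ref{thm:upper}).
\item Every estimator has worst-case error at least a constant times $\rl$, even if $X$ is known to be uniform on the unit cube (Theorem~\ref{thm:lower}). So the plug-in is minimax rate optimal for $d\ne2$, and $\xiu$ is uniformly $\sqrt n$-estimable if and only if $d=1$. For $d=2$ we determine the power of $\log n$, but a factor $\log\log n$ between the bounds remains open.
\item The same rates describe the shortest uniformly valid confidence intervals (Corollary~\ref{cor:ci}). They also hold for estimating the smallest error of a monotone classifier and the violation of multivariate stochastic dominance (Theorem~\ref{thm:other}).
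\end{enumerate}

\emph{What is new.} The main contribution is (2) for $d\ge2$. Lower bounds for non-smooth functionals usually come from two priors with about $\log n$ matching moments \citep{LNS1999,CL2011}, and this device costs logarithmic factors. For the Wasserstein distance, for instance, \citet{NWR2022} obtain $(n\log n)^{-1/d}$ against the plug-in rate $n^{-1/d}$. We match only first moments, but we do so on about $\log\log n$ nested scales.

The idea is as follows. The boundary of an upper set is a Lipschitz surface, and $\xiu$ is governed by the largest amount of signal that such a surface can collect. Take an array of cells, each of which is either rich or poor. Under one hypothesis a random horizontal layer is rich, and a surface can follow it. Under the other a random family of vertical columns is rich, and a surface gains little. A single cell is rich with the same probability in both cases. Hence the statistical distance between the two arrays is of the order of the \emph{square} of the distance between a rich and a poor cell. The two arrays then serve as the rich and the poor cell on the next scale (Theorem~\ref{thm:block}). To our knowledge, neither this construction nor any of the lower bounds for $d\ge2$ has appeared before.

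\emph{Statistical relevance.} For $d\ge3$, accuracy $\varepsilon$ requires a sample size of exact order $\varepsilon^{-d}$. A sample of this order already suffices to find an increasing prediction rule whose risk is within $\varepsilon$ of the best one. In the worst case, therefore, learning how well a monotone model fits takes as much data as fitting it. This differs from linear models, where the explained variance can be estimated from far fewer observations than the model itself \citep{KV2018}.

\emph{Related work.} Estimators of $\xi$ converge at a rate only under regularity conditions on the conditional distributions; see \citet{AC2021} and, for efficient estimation, \citet{DH2026}. The projections that enter $\xiu(\Prob_n)$ form the isotonic distributional regression of \citet{HZG2021}, and its numerator is a rank version of the discrimination component of \citet{AWZG2024}. The rate $n^{-1/d}$ is known from the estimation of a whole monotone regression function \citep{HWCS2019,Han2021}, but those lower bounds do not apply to a scalar functional. Our upper bound is an application of classical estimates for lower layers \citep{Dudley1982,LS1989,SY1991}. The recursion is related in spirit to the composition of dual polynomials for AND--OR trees \citep{Sherstov2013,BT2015}. For $d=2$ we also use the idea, due to \citet{AKT1984} and \citet{Shor1986} in optimal matching, of spreading the slope of a Lipschitz function over logarithmically many scales.

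Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:upper} treats the plug-in estimator. Section~\ref{sec:surf} translates the lower bound into a problem about surfaces. Section~\ref{sec:block} contains the recursive construction, Section~\ref{sec:lower} the lower bound, and Section~\ref{sec:cons} its consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{The monotone part for several predictors}
We order $\R^d$ coordinatewise and call a function \emph{increasing} if it is Borel measurable and non-decreasing in this order. An \emph{upper set} is a set with an increasing indicator function, and $\U$ is the class of upper sets. Let $\K_X$ be the closure in $L^2$ of the variables $k(X)$ with $k$ bounded and increasing, and let $\Piu$ be the metric projection onto this convex cone.

\begin{definition}
If $(X,Y)$ has distribution $P$, the \emph{monotone part} of $\xi(Y|X)$ is
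\[
\xiu(P)=\frac{\int\Var(\Piu f_t)\,d\mu(t)}{\int\Var(f_t)\,d\mu(t)} .
\]
\end{definition}

For $d=1$ this is the definition of \citet{Siburg2026}. Since $\K_X$ is a cone of functions of $X$ containing the constants, every $f\in L^2$ satisfies $\Piu f=\Piu\E[f\mid X]$, $\E\,\Piu f=\E f$ and $\|f\|^2=\|\Piu f\|^2+\|f-\Piu f\|^2$. As in the case $d=1$, it follows that $\xi-\xiu$ is the normalised integral of $\|\E[f_t\mid X]-\Piu f_t\|^2$. It also follows that
\begin{equation}\label{eq:var}
\|\Piu f\|^2=\|f\|^2-\inf_{k}\|f-k(X)\|^2=\sup_k\E\bigl[2fk(X)-k(X)^2\bigr],
\end{equation}
where $k$ ranges over the bounded increasing functions. If $f$ takes values in a compact interval, truncation shows that we may restrict $k$ to take values in the same interval. In particular,
\begin{equation}\label{eq:S}
\Var(\Piu f_t)=S_t(P)-(\E f_t)^2,\qquad S_t(P):=\sup_{0\le k\le1}\E\bigl[2f_tk(X)-k(X)^2\bigr].
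\end{equation}
The function $t\mapsto S_t(P)$ is non-increasing with values in $[0,1]$.

\subsection{The model}
For an integer $B\ge1$, let $\Mod_{d,B}$ be the set of all distributions $P$ of $(X,Y)$ such that $Y$ and the coordinates of $X$ have continuous distribution functions and the copula of $X$ has a Lebesgue density bounded by $B$. We observe $n$ independent copies of $(X,Y)$, with empirical distribution $\Prob_n$. Transforming the coordinates of $X$ by their distribution functions changes neither $\xiu(P)$ nor, almost surely, the rank statistic $\xiu(\Prob_n)$. We may thus assume that $X$ has a density bounded by $B$ on $[0,1]^d$.

Lebesgue measure on the cube is denoted by $\lambda$. The letters $c$ and $C$ stand for positive constants that depend only on $d$ and $B$.

\begin{example}
For $d\ge2$, some condition on the copula of $X$ is needed. Let $X=(T,-T)$. A Borel function from the antidiagonal to $[0,1]$ becomes increasing if we extend it by $0$ below and by $1$ above the antidiagonal. Hence $\xiu=\xi(Y|T)$, and the impossibility results of \citet{BD2025} apply to $\xiu$.
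\end{example}

\section{The plug-in estimator}\label{sec:upper}

Let $\lambda_N$ be the empirical distribution of $N\ge2$ independent uniform points in the cube. For $d=2$ we use the grid matching theorem of \citet{LS1989}, see also \citet{SY1991}, in the form
\begin{equation}\label{eq:LS}
\E\,W_\infty(\lambda_N,\lambda)\le CN^{-1/2}(\log N)^{3/4}.
\end{equation}
Here $W_\infty$ is the smallest $r$ for which the two measures can be coupled at distance at most $r$ in the maximum norm. The suprema over $\U$ below do not change if they are taken over finite unions of rational orthants, so they are measurable.

\begin{lemma}\label{lem:disc}
Let $(X_i,\varphi_i)$, $1\le i\le n$, be independent and identically distributed, where $\varphi_i\in\{0,1\}$ and $X_i$ has a density bounded by $B$ on the cube. Put $\nu=\Prob(X_1\in\cdot\,,\varphi_1=1)$. Then, for $n\ge2$,
\[
\E\sup_{U\in\U}\Bigl|\frac1n\sum_{i=1}^n\varphi_i\1_U(X_i)-\nu(U)\Bigr|\le Cr_n .
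\]
\end{lemma}

\begin{proof}
Let $\Delta_N=\E\sup_U|\lambda_N(U)-\lambda(U)|$. If the number of summands is replaced by a Poisson variable with mean $n$, the left-hand side changes by at most $n^{-1/2}$, and the points with $\varphi_i=1$ form a Poisson process with intensity $n\nu$. Add an independent Poisson process with intensity $n(B\lambda-\nu)$ and subtract its mean. By Jensen's inequality, this does not decrease the expected supremum. Returning to a fixed number $Bn$ of points, we obtain the bound $B\Delta_{Bn}+2\sqrt{B/n}$. It remains to show that $\Delta_N\le Cr_N$.

For $d=1$ this follows from the Dvoretzky--Kiefer--Wolfowitz inequality. For $d=2$, translating an upper set by $\pm(r,r)$ changes its $\lambda$-measure by at most $2r$. Hence $|\lambda_N(U)-\lambda(U)|\le2W_\infty(\lambda_N,\lambda)$, and \eqref{eq:LS} applies.

Let $d\ge3$. Divide the cube into half-open cells of side $2^{-j}$. Let $U_j$ be the union of the cells that meet $U$, and $U_j^\circ$ the union of those contained in $U$. Each diagonal line of cells has at most one cell in $U_j\setminus U_j^\circ$, so $\lambda(U_j\setminus U_j^\circ)\le d2^{-j}$. Both sets are upper sets of the grid. There are at most $4^{2^{j(d-1)}}$ such sets, because every two-dimensional slice is a staircase.

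Choose $J$ with $2^{J-1}<N^{1/d}\le2^J$. At the cost of an error $d2^{-J}$, it suffices to consider sets with $U=U_J$. Such a set is obtained from $U_0$ by removing the sets $U_{j-1}\setminus U_j$, $1\le j\le J$. Each of these is determined by $U_j$ and has measure at most $2d2^{-j}$. Bernstein's inequality and a union bound now give
\[
\Delta_N\le d2^{-J}+C\sum_{j=1}^J\Bigl(\sqrt{2^{j(d-2)}/N}+2^{j(d-1)}/N\Bigr)\le CN^{-1/d}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
For every $d\ge1$ and $n\ge2$,
\[
\sup_{P\in\Mod_{d,B}}\E\bigl|\xiu(\Prob_n)-\xiu(P)\bigr|\le Cr_n .
\]
\end{theorem}

\begin{proof}
Let $\mu_n$ be the empirical distribution of the responses, which almost surely have no ties. By \eqref{eq:S},
\begin{equation}\label{eq:six}
\xiu(P)=6\int S_t(P)\,d\mu(t)-2,\qquad \xiu(\Prob_n)=6\int S_t(\Prob_n)\,d\mu_n(t)-2+O(1/n).
\end{equation}
Since $S_t(\Prob_n)$ is monotone in $t$ with values in $[0,1]$, replacing $\mu_n$ by $\mu$ changes the second integral by at most the Kolmogorov distance between these measures. Its mean is $O(n^{-1/2})$. For increasing $k$ with values in $[0,1]$ we have
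\[
2f_tk-k^2=\int_0^1(2f_t-2u)\1\{k>u\}\,du ,
\]
and the sets $\{k>u\}$ are upper sets. Lemma~\ref{lem:disc}, with $\varphi=f_t$ and with $\varphi=1$, therefore gives $\E|S_t(\Prob_n)-S_t(P)|\le Cr_n$ for every $t$. Integration with respect to $\mu$ completes the proof.
\end{proof}

\begin{remark}\label{rem:bias}
Changing one observation changes the second integral in \eqref{eq:six} by at most $3/n$. By the Efron--Stein inequality, $\xiu(\Prob_n)$ has standard deviation $O(n^{-1/2})$ in every dimension.
\end{remark}

\section{From the monotone part to Lipschitz surfaces}\label{sec:surf}

\subsection{A submodel}
Let $\gamma\colon[0,1]^d\to[-\frac34,\frac34]$ be measurable. We write $\sL_\gamma$ for the joint law of two independent Poisson processes on the cube with intensities $n(1+\gamma)$ and $n(1-\gamma)$. For random $\gamma$, the mixture is denoted by $\E\sL_\gamma$. The total variation norm is $\|\cdot\|_1$, and $\|\cdot\|$ is the norm of $L^2(\lambda)$.

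If $\int\gamma\,d\lambda=0$, we define $P_\gamma$ as follows. The vector $X$ is uniform on the cube, a label $\beta\in\{0,1\}$ is drawn with $\Prob(\beta=1\mid X)=\frac12(1+\gamma(X))$, and $Y=\beta+V$ with $V$ independent and uniform on $(0,1)$. Then $Y$ is uniform on $(0,2)$, and $P_\gamma\in\Mod_{d,1}$.

\begin{lemma}\label{lem:sub}
The following hold.
\begin{enumerate}
\item[(a)] $\xiu(P_\gamma)=\frac12\|\Piu\gamma\|^2$.
\item[(b)] $\|\sL_\gamma-\sL_{\gamma'}\|_1\le3\sqrt n\,\|\gamma-\gamma'\|$.
\item[(c)] Let $\gamma^0,\gamma^1$ be random functions with integral zero and finitely many realisations. The two mixture laws of a sample of size $n$ are at distance at most $\|\E\sL_{\gamma^0}-\E\sL_{\gamma^1}\|_1+o(1)$. Suppose that $\|\E\sL_{\gamma^0}-\E\sL_{\gamma^1}\|_1\le\frac12$, and that always $\xiu(P_{\gamma^0})\le t$ and $\xiu(P_{\gamma^1})\ge t+2\varepsilon$. Then, for large $n$, every estimator of $\xiu$ has error at least $\varepsilon$ with probability at least $\frac13$ under one of these distributions.
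\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0<t<2$ we have $\E[f_t\mid X]=1-\frac t2+\frac12\min(t,2-t)\gamma(X)$. The projection commutes with positive factors and additive constants. Hence
\[
\xiu(P_\gamma)=6\|\Piu\gamma\|^2\int_0^2\tfrac14\min(t,2-t)^2\,\tfrac{dt}2=\tfrac12\|\Piu\gamma\|^2 .
\]

(b) Two Poisson processes with intensities $a$ and $b$ have Hellinger affinity $\exp(-\frac12\int(\sqrt a-\sqrt b)^2)$. Since $1\pm\gamma\ge\frac14$, the affinity $\varrho$ of $\sL_\gamma$ and $\sL_{\gamma'}$ satisfies $1-\varrho^2\le2n\|\gamma-\gamma'\|^2$. The distance is at most $2\sqrt{1-\varrho^2}$.

(c) The two processes are equivalent to a Poisson number of independent copies of $(X,\beta)$, with mean $2n$. This number is at least $n$ with probability tending to one, which proves the first claim. Under the further assumptions, the test that compares an estimator with $t+\varepsilon$ has error probabilities adding up to at least $\frac34-o(1)$.
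\end{proof}

\subsection{Potentials}
Let $d\ge2$ and $q=d-1$. We use coordinates $(z,s)\in\R^q\times\R$ given by
\[
x=\bigl(\tfrac12,\dots,\tfrac12\bigr)+\bigl(s+z_1,\dots,s+z_q,\ s-z_1-\dots-z_q\bigr),
\]
and we call $z$ horizontal and $s$ vertical. The Jacobian equals $d$. On the cube, $s=\frac1d\sum_i(x_i-\frac12)$ is an increasing function with mean zero and $|s|\le\frac12$. For $a=1/(4d)$, the cube contains the box
\[
\Omega=\{(z,s):z\in[0,a]^q,\ 0\le s\le a\}.
\]
Distances and Lipschitz constants on $\R^q$ refer to the maximum norm $|\cdot|$.

A \emph{potential} is a Borel function $G(z,s)\ge0$ that vanishes outside $\Omega$ and is uniformly Lipschitz in $s$. We write $g=-\partial_sG$, so that $\int g\,d\lambda=0$. For $h\colon\R^q\to\R$ let
\[
I_G(h)=\int G(z,h(z))\,dz,\qquad\text{so that}\qquad\int_{\{s>h(z)\}}g\,d\lambda=d\,I_G(h).
\]
We think of $I_G(h)$ as the amount collected by the surface $s=h(z)$.

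\begin{lemma}\label{lem:pot}
Let $G$ be a potential with $|g|\le\frac18$.
\begin{enumerate}
\item[(a)] If $h$ is $(1/q)$-Lipschitz, then $\{s>h(z)\}$ is an upper set. Every upper set other than $\emptyset$ and $\R^d$ equals $\{s>h(z)\}$, up to a null set, for some $q$-Lipschitz $h$.
\item[(b)] If $I_G(h)\le\Gamma/(16d)$ for all $q$-Lipschitz $h$, then $\xiu(P_{s+g})\le\frac12\|s\|^2+\frac18\Gamma$.
\item[(c)] Let $a/H$ be an integer. Suppose that for each integer $0\le l<a/H$ there is a $(1/q)$-Lipschitz function $h_l\colon\R^q\to[lH,(l+1)H]$ with $I_G(h_l)\ge\Gamma$. Then $\xiu(P_{s+g})\ge\frac12\|s\|^2+\frac14\Gamma-\frac12H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The point $(z',s')$ dominates $(z,s)$ if and only if $s'-s\ge p(z'-z)$, where $p(z)=\max\{-z_1,\dots,-z_q,\sum_iz_i\}$. We have $|z|/q\le p(z)\le q|z|$. The lower estimate gives the first claim. The upper one gives the second, with $h(z)=\inf\{s:(z,s)\in U\}$.

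(b) By \eqref{eq:var} and Lemma~\ref{lem:sub}(a),
\begin{equation}\label{eq:excess}
\xiu(P_{s+g})=\tfrac12\|s\|^2+\sup_k\bigl(\ip gk-\tfrac12\|k-s\|^2\bigr),
\end{equation}
and $k$ may be restricted to take values in $[-1,1]$. For such $k$, part (a) gives
\[
\ip gk=\int_{-1}^1\int_{\{k>u\}}g\,d\lambda\,du\le2d\cdot\frac{\Gamma}{16d}.
\]

(c) Insert in \eqref{eq:excess} the function $k=\min(s,0)+\max(s-a,0)+H\sum_l\1\{s>h_l(z)\}$. It is increasing by (a), and $|k-s|\le H$. Its first two terms vanish on $\Omega$, so $\ip gk\ge da\Gamma=\Gamma/4$.
\end{proof}

\section{Indistinguishable blocks}\label{sec:block}

Let $d\ge2$. For $j\ge0$ define the integers
\[
L=200d^2,\qquad K_j=1000d^2(j+1)^2,\qquad w_0=2,\qquad R_j=K_jw_j,\qquad w_{j+1}=K_jR_j,
\]
and put $\eta=\sum_j1/K_j\le1/(500d^2)$. The \emph{block of level $j$} is the flat box $[0,R_j]^q\times[0,w_j]$. Its base is divided into $K_j^q$ \emph{windows} of side $w_j$. A window is \emph{inner} if it does not touch the boundary of the base. Boundaries of boxes are null sets and will be ignored.

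\begin{definition}\label{def:block}
We define two distributions $\sP_j$ and $\sQ_j$ on functions $G(z,s)$ that vanish outside the block of level $j$. Under $\sP_0$ let $G=0$. Under $\sQ_0$ let $G(z,s)=\max(1-|s-1|,0)$ for $z$ in the base.

To pass from $j$ to $j+1$, divide each inner window of level $j+1$ into cubes of side $R_j$, indexed by $\{0,\dots,K_j-1\}^q$. Above each cube put a \emph{column} of $K_j$ translates of the block of level $j$, called \emph{slots}, with their bottoms at the heights
\[
i\,(L+2)w_j,\qquad i=0,\dots,K_j-1 .
\]
The slots fit into the block because $K_j(L+2)w_j\le w_{j+1}$. Draw $\iota$ uniformly from $\{0,\dots,K_j-1\}$, and mark some of the slots:
\begin{itemize}
\item for $\sQ_{j+1}$, the slots with height index $i=\iota$;
\item for $\sP_{j+1}$, all slots in the columns whose first horizontal index is $\iota$.
\end{itemize}
Given $\iota$, fill the slots independently, the marked ones according to $\sQ_j$ and the others according to $\sP_j$. Outside the slots let $G=0$.
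\end{definition}

Both distributions have finite support. Every realisation takes values in $[0,1]$ and is $1$-Lipschitz in $s$.

To \emph{place} a block with parameters $\alpha,\sigma,A>0$ and $\theta\in\R^q$ means to map it into $\Omega$ by
\[
(z,s)\mapsto(z_0+\alpha z,\ s_0+\alpha\,\theta\cdot z+\alpha\sigma s)
\]
for some $(z_0,s_0)$, and to multiply the transported function by $A$. The result is a potential with $|g|\le A/(\alpha\sigma)$.

\begin{theorem}\label{thm:block}
There is $c_0\in(0,1)$, depending only on $d$, such that the following hold for all $j$.
\begin{enumerate}
\item[(a)] For every realisation $G$ of $\sQ_j$ there is a $1$-Lipschitz function $h\colon\R^q\to[0,w_j]$, vanishing outside the base, with $\int G(z,h(z))\,dz\ge\frac12R_j^q$. If $q=1$, its graph consists of edges of slope $0$ or $\pm1$ between points of $\Z^2$.
\item[(b)] For every realisation $G$ of $\sP_j$, every $L$-Lipschitz function $h$ and every window $E$ of level $j$, we have $\int_EG(z,h(z))\,dz\le\eta|E|$.
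\item[(c)] Let the block be placed with
\begin{equation}\label{eq:adm}
A\le\alpha\sigma/8\qquad\text{and}\qquad n\alpha^{d-2}A^2\le c_0\sigma ,
\end{equation}
and let $g^0$ and $g^1$ be the random functions obtained from $\sP_j$ and $\sQ_j$. Then, for every fixed $\gamma$ with $|\gamma|\le\frac58$,
\[
\bigl\|\E\sL_{\gamma+g^0}-\E\sL_{\gamma+g^1}\bigr\|_1\le\exp(-2^j).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We prove the claim with $p_j=\prod_{i\le j}(1-2/K_i)^q\ge1-2q\eta\ge\frac12$ in place of $\frac12$. Let $D(z)$ be the distance from $z$ to the complement of the base. For $j=0$ take $h=\min(1,D)$, which collects the value $1$ on all inner windows.

At level $j+1$, each column contains one marked slot. Let $h_c$ be the function given by the induction hypothesis for the marked slot of column $c$, translated horizontally to that column. Put
\[
h=\min\{\iota(L+2)w_j,\,D\}+\sum_ch_c .
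\]
The first term is constant on the union of the inner windows, where $D\ge w_{j+1}$, and the second vanishes outside this union. The $h_c$ are non-negative with non-overlapping supports. Hence $h$ is $1$-Lipschitz, and it takes values in $[0,w_{j+1}]$. It collects at least $p_jR_j^q$ in each column, and the columns cover a fraction $(1-2/K_{j+1})^q$ of the base. The statement for $q=1$ is preserved because all lengths are integers.

(b) We prove the claim with $\eta_j=\sum_{i<j}1/K_i$ in place of $\eta$. It is clear for $j=0$ and for windows that are not inner. In an inner window of level $j+1$, the marked columns cover a fraction $1/K_j$ of the area, and there we use $G\le1$. Now take an unmarked column, and divide its base into the windows of level $j$. Over such a window $h$ varies by at most $Lw_j$, whereas the gap between two slots is $(L+1)w_j$. So the graph meets at most one slot over this window. That slot is filled according to $\sP_j$, and hence $h$ collects at most $\eta_j$ per unit area. Altogether we obtain $\eta_j+1/K_j=\eta_{j+1}$.

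(c) Let $\delta_j$ be the supremum of the left-hand side over all $\gamma$ and all placements satisfying \eqref{eq:adm}. By Lemma~\ref{lem:sub}(b),
\begin{equation}\label{eq:delta0}
\delta_0^2\le9n\cdot2dR_0^q\,\alpha^d\sigma\cdot\frac{A^2}{\alpha^2\sigma^2}\le18dR_0^q\,c_0 .
\end{equation}

A placed block of level $j+1$ has at most $M_j=K_j(K_jK_{j+1})^q$ slots. They are disjoint, and they are placed blocks of level $j$ with the same parameters. For a slot $e$, let $\pi_e$ and $\pi_e+\Delta_e$ be the mixture laws of the two Poisson processes restricted to $e$, when $e$ is filled according to $\sP_j$ and $\sQ_j$, respectively. Then $\|\Delta_e\|_1\le\delta_j$. Let $\omega_e$ indicate that $e$ is marked. Given the marks, the observations in different slots are independent. Their joint law is therefore
\[
\E\bigotimes_e(\pi_e+\omega_e\Delta_e)=\sum_F\E\Bigl[\prod_{e\in F}\omega_e\Bigr]\bigotimes_{e\in F}\Delta_e\otimes\bigotimes_{e\notin F}\pi_e ,
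\]
where $F$ runs through all sets of slots. The observations outside the slots are independent of these and have the same law in both cases.

Under $\sP_{j+1}$ as well as under $\sQ_{j+1}$ we have $\E\omega_e=1/K_j$. So all terms with $|F|\le1$ cancel in the difference of the two laws. The other coefficients differ by at most one. If $M_j\delta_j\le1$, this gives
\begin{equation}\label{eq:square}
\delta_{j+1}\le\sum_{r\ge2}\binom{M_j}{r}\delta_j^r\le e^{M_j\delta_j}-1-M_j\delta_j\le M_j^2\delta_j^2 .
\end{equation}

The products $\Lambda_j=\prod_{i\ge j}M_i^{2^{j-i}}$ converge because $M_i$ grows polynomially in $i$. They satisfy $\Lambda_j\ge M_j$ and $\Lambda_j^2=M_j^2\Lambda_{j+1}$. Thus \eqref{eq:square} yields $\Lambda_{j+1}\delta_{j+1}\le(\Lambda_j\delta_j)^2$ whenever $\Lambda_j\delta_j\le1$. By \eqref{eq:delta0} we can choose $c_0$ such that $\Lambda_0\delta_0\le1/e$. Induction gives $\delta_j\le\Lambda_j\delta_j\le\exp(-2^j)$.
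\end{proof}

From now on, $J$ is the smallest integer with $2^J\ge3\log n$, and all blocks have level $J$. The bound in (c) is then at most $n^{-3}$. We write $R=R_J$ and $w=w_J\le R$. Since $R=2K_J\prod_{j<J}K_j^2$,
\begin{equation}\label{eq:R}
\log R\asymp J\log J\asymp\log\log n\cdot\log\log\log n .
\end{equation}
So $R=n^{o(1)}$, while $R$ grows faster than every power of $\log n$.

\section{The minimax lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there is $c>0$ such that, for all sufficiently large $n$,
\[
\inf_{T_n}\ \sup_{P\in\Mod_{d,1}}\Prob\bigl(|T_n-\xiu(P)|\ge c\,\rl\bigr)\ge\frac13 ,
\]
where the infimum is over all estimators. The supremum may be restricted to distributions under which $X$ is uniform on the cube.
\end{theorem}

The theorem follows from the next proposition, in which $H=a/\lceil n^{3/(4d)}\rceil$.

\begin{proposition}\label{prop:main}
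Let $d\ge2$ and let $n$ be large. There are a number $\Gamma\ge c\,\rl$ and random potentials $G^0,G^1$, with finitely many realisations and $|g^0|,|g^1|\le\frac18$, that have the following properties.
\begin{enumerate}
\item[(a)] Every realisation of $G^0$ satisfies the hypothesis of Lemma~\ref{lem:pot}(b).
\item[(b)] Every realisation of $G^1$ satisfies the hypothesis of Lemma~\ref{lem:pot}(c).
\item[(c)] $\|\E\sL_{\gamma+g^0}-\E\sL_{\gamma+g^1}\|_1\le1/n$ for every fixed $\gamma$ with $|\gamma|\le\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d\ge2$. Since $H^2=o(\Gamma)$, Lemma~\ref{lem:pot} shows that all values $\xiu(P_{s+g^1})$ exceed all values $\xiu(P_{s+g^0})$ by at least $\Gamma/10$. Now apply Lemma~\ref{lem:sub}(c).

For $d=1$ take $\gamma^0(x)=x-\frac12$ and $\gamma^1=(1+\frac1{2\sqrt n})\gamma^0$. By Lemma~\ref{lem:sub}, the monotone parts differ by at least $1/(24\sqrt n)$, and $\|\sL_{\gamma^0}-\sL_{\gamma^1}\|_1\le3/(2\sqrt{12})<\frac12$. So Lemma~\ref{lem:sub}(c) applies again.
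\end{proof}

To prove Proposition~\ref{prop:main}, we shall fix a deterministic family of at most $n^2$ placed blocks. They will satisfy \eqref{eq:adm}, and at almost every point the numbers $A/(\alpha\sigma)$ of the blocks containing it will add up to at most $\frac18$. We fill the blocks independently and add the resulting potentials. This gives $G^0$ if all blocks are filled according to $\sP_J$, and $G^1$ if all are filled according to $\sQ_J$.

Part (c) is then automatic. Switch the blocks from $\sP_J$ to $\sQ_J$ one at a time, and in each step condition on the contents of all other blocks. Together with $\gamma$, these contents form a fixed function bounded by $\frac58$. By Theorem~\ref{thm:block}(c), each step changes the mixture law by at most $n^{-3}$. It remains to choose the blocks and to verify (a) and (b).

\subsection{Three or more predictors}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $d\ge3$]
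Let
\[
\alpha=(c_0/n)^{1/d},\qquad\sigma=1/q,\qquad\theta=0,\qquad A=\alpha\sigma/8,\qquad\Gamma=Aa^q/4 .
\]
Then \eqref{eq:adm} holds and $\Gamma\asymp n^{-1/d}$. By \eqref{eq:R}, $\alpha R=o(H)$. Cover at least half of $[0,a]^q$ by non-overlapping cubes of side $\alpha R$ contained in it. Above each cube, place one block at each of the heights $lH$, $0\le l<a/H$. These blocks are disjoint, and there are $O(n)$ of them.

(a) Over one cube, a $q$-Lipschitz function varies by $o(H)$, so its graph meets at most one block. In the coordinates of that block, its Lipschitz constant is $q/\sigma=q^2\le L$. Theorem~\ref{thm:block}(b) gives $I_{G^0}(h)\le\eta Aa^q\le\Gamma/(16d)$.

(b) Add to the constant $lH$ the rescaled functions of Theorem~\ref{thm:block}(a) for the blocks at height $lH$. The result $h_l$ is $\sigma$-Lipschitz with values in $[lH,(l+1)H]$, and $I_{G^1}(h_l)\ge\frac12A\cdot\frac12a^q=\Gamma$.
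\end{proof}

\subsection{Two predictors}
For $d=2$, the second condition in \eqref{eq:adm} does not involve $\alpha$. Blocks of any size therefore contribute an amount $A$ of order $\sqrt{\sigma/n}$. We superpose $m$ sizes. A $1$-Lipschitz curve can afford a slope $\sigma\asymp m^{-1/2}$ on each of them, and so it collects a total of order $m^{3/4}n^{-1/2}$.

\begin{proof}[Proof of Proposition~\ref{prop:main} for $d=2$]
Here $q=1$ and $H\asymp n^{-3/8}$. Let $\alpha_i=2HR^{-5i}$ for $i\ge0$, and let $m$ be the largest integer with $\alpha_m\ge n^{-7/16}$. Put
\[
\sigma=(32m)^{-1/2},\qquad A=(c_0\sigma/n)^{1/2},\qquad\Gamma=mAa/4 .
\]
Then $m\asymp\log n/\log R$, and \eqref{eq:R} gives
\[
\Gamma\asymp m^{3/4}n^{-1/2}\ge c\,n^{-1/2}(\log n)^{3/4}/\log\log n .
\]
Moreover, $m/R\to0$, $\sigma R\to\infty$ and $\sum_{i=1}^mA/(\alpha_i\sigma)\to0$. In particular, \eqref{eq:adm} holds for $\alpha_1,\dots,\alpha_m$.

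\emph{Step 1: the blocks.} We define segments and blocks in generations. A segment of generation $i$ lies over an interval of the grid $\frac12\alpha_i\Z$. Those of generation $0$ are obtained by cutting the lines $[0,a]\times\{lH\}$, $0\le l<a/H$, into pieces of length $H$.

Let $1\le i\le m$, and take any segment of generation $i-1$ whose slope $\theta$ satisfies $|\theta|\le\frac12$. Trim a horizontal length $\alpha_{i-1}/R=R^4\alpha_i$ from both ends. Cover the rest with adjacent blocks, placed with parameters $\alpha_i,\sigma,A,\theta$ and with their bottom sides on the segment. These are the blocks of generation $i$. In each of them, consider all edges from $(u,v)$ to $(u+1,v+e)$, with $u,v\in\Z$ and $e\in\{0,\pm1\}$, that lie in $[0,R]\times[0,w]$. The images of the halves of these edges are the segments of generation $i$. Their slopes are $\theta+e\sigma$.

We claim that
\begin{equation}\label{eq:sep}
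\text{two blocks of generation $i$ over the same base are vertically at least $\tfrac12\sigma R^4\alpha_i$ apart.}
\end{equation}
Indeed, they lie on different segments of generation $i-1$ over the same interval. For $i=1$, these segments are at least $H$ apart. Let $i>1$, and suppose first that the segments belong to the same block. In its coordinates, their heights have the form $v+et$, where $t\in[\frac1R,\frac12-\frac1R]$ is the distance to the nearest integer abscissa. Different pairs $(v,e)$ give heights that differ by at least $1/R$. So the trimmed segments are at least $\sigma\alpha_{i-1}/R=\sigma R^4\alpha_i$ apart. If they belong to different blocks, they are even further apart by induction. Since a block of generation $i$ has height at most $\sigma R\alpha_i$, \eqref{eq:sep} follows.

Thus the blocks of one generation do not overlap, and there are at most $m/(\sigma\alpha_m^2)\le n^2$ blocks in total. The blocks descending from the line at height $lH$ lie between $lH$ and $lH+2\sigma R\alpha_1\le(l+1)H$. Let $G_i$ be the sum of the potentials of generation $i$. It is $A/(\sigma\alpha_i)$-Lipschitz in $s$, and the total potential is $\sum_{i=1}^mG_i$.

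\emph{Step 2: proof of (b).} Fix $l$ and a realisation of $G^1$. Start with $h^{(0)}\equiv lH$ and $Z_0=[0,a]$. Suppose that the graph of $h^{(i-1)}$ over $Z_{i-1}$ consists of segments of generation $i-1$. Let $Z_i$ be the union of the bases of the blocks placed on these segments. On each base, add to $h^{(i-1)}$ the rescaled function of Theorem~\ref{thm:block}(a). This defines $h^{(i)}$, whose graph over $Z_i$ consists of segments of generation $i$.

Put $h=h^{(m)}$. It takes values in $[lH,(l+1)H]$, and its slopes are bounded by $\frac12+\sigma\le1$. Each added function has slope at most $\sigma$ in absolute value. It vanishes at both ends of an interval on which the previous function is affine. The increments of the derivative are therefore orthogonal, and
\[
\int_0^a(h')^2\le m\sigma^2a=a/32 .
\]
A point of $[0,a]\setminus Z_m$ was either trimmed away or lies under a segment of slope exceeding $\frac12$ in absolute value. Points of the first kind have measure at most $4ma/R$. At points of the second kind the function is never modified again, so $|h'|>\frac12$ there. By Chebyshev's inequality, they have measure at most $a/8$. Hence $|Z_i|\ge|Z_m|\ge\frac34a$ for large $n$.

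Theorem~\ref{thm:block}(a) now gives $I_{G_i}(h^{(i)})\ge\frac38Aa$. Since $|h-h^{(i)}|\le2\sigma R\alpha_{i+1}=2\sigma\alpha_i/R^4$, we obtain $I_{G_i}(h)\ge(\frac38-2R^{-4})Aa\ge\frac14Aa$. Summing over $i$ yields $I_{G^1}(h)\ge\Gamma$.

\emph{Step 3: a row of blocks.} Let $\tilde G$ be formed by $R$ adjacent realisations of $\sP_J$, which fill the strip $[0,R^2]\times[0,w]$. We show that every Lipschitz function $\phi$ on $[0,R^2]$, with mean slope $b_0$, satisfies
\begin{equation}\label{eq:row}
\int_0^{R^2}\tilde G(z,\phi(z))\,dz\le\eta R^2+R+\frac2{(L-1)^2}\int_0^{R^2}(\phi'-b_0)^2 .
\end{equation}
Let $D$ be the smallest interval containing all $z$ with $\phi(z)\in[0,w]$. If $|D|\le R$, there is nothing to prove. Otherwise, the mean slope $b$ of $\phi$ on $D$ satisfies $|b|\le w/R\le1$. The function $\psi=(\phi'-b)^2\1_D$ has integral at most $\int(\phi'-b_0)^2$, because the mean minimises the squared deviation.

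Let $F$ be the set of points of $D$ at which the uncentred Hardy--Littlewood maximal function of $\psi$ is at most $(L-1)^2$. The maximal inequality on the line gives $|D\setminus F|\le2(L-1)^{-2}\int\psi$. By the Cauchy--Schwarz inequality, $\phi$ is $L$-Lipschitz on $F$. So it agrees on $F$ with an $L$-Lipschitz function on $\R$. By Theorem~\ref{thm:block}(b), the set $F$ contributes at most $\eta R^2$ to the left-hand side of \eqref{eq:row}. On $D\setminus F$ we use $\tilde G\le1$, and outside $D$ the integrand vanishes. This proves \eqref{eq:row}.

\emph{Step 4: proof of (a).} Fix a realisation of $G^0$ and a $1$-Lipschitz function $h$. For $1\le i\le m+1$, let $u_i$ be the piecewise linear interpolation of $h$ on the grid $R^2\alpha_i\Z$. These grids are nested and contain $0$ and $a$. So the derivatives $u_i'$ are conditional expectations of $h'$ along a filtration, and
\begin{equation}\label{eq:energy}
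\sum_{i=1}^m\int_0^a(u_{i+1}'-u_i')^2\le\int_0^a(h')^2\le a .
\end{equation}
Since $|h-u_{i+1}|\le R^2\alpha_{i+1}=\alpha_i/R^3$, we have
\begin{equation}\label{eq:interp}
I_{G_i}(h)\le I_{G_i}(u_{i+1})+Aa/(\sigma R^3).
\end{equation}

Let $E$ be an interval of the grid $R^2\alpha_i\Z$. Over $E$, the blocks of generation $i$ form rows of $R$ blocks each, with slopes at most $\frac12$ in absolute value. By \eqref{eq:sep}, the gaps between the rows are much larger than $|E|$. Hence the graph of the $1$-Lipschitz function $u_{i+1}$ meets at most one row. In the coordinates of this row, $u_{i+1}$ becomes a function $\phi$ with derivative $(u_{i+1}'-\theta)/\sigma$ and mean slope $(u_i'-\theta)/\sigma$. Therefore \eqref{eq:row} gives
\[
\int_EG_i(z,u_{i+1}(z))\,dz\le A\Bigl(\eta+\frac1R\Bigr)|E|+\frac{2A}{(L-1)^2\sigma^2}\int_E(u_{i+1}'-u_i')^2 .
\]
We sum over $E$ and $i$, and use \eqref{eq:energy}, \eqref{eq:interp} and $\sigma^{-2}=32m$. As $\eta\le1/2000$ and $L=800$, we obtain for large $n$
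\[
I_{G^0}(h)\le mAa\Bigl(\eta+\frac1R+\frac1{\sigma R^3}+\frac{64}{(L-1)^2}\Bigr)\le\frac{mAa}{128}=\frac{\Gamma}{16d}.\qedhere
\]
\end{proof}

\begin{remark}
The gap between $\rl$ and $r_n$ for $d=2$ has a single source. Each generation uses up a factor $R^5$ of the available scales instead of a constant factor, so that $m$ is of order $\log n/\log R$ instead of $\log n$. We do not know whether the gap can be closed.
\end{remark}

\section{Confidence intervals and related functionals}\label{sec:cons}

\subsection{Confidence intervals}
In contrast to $\xi$, the monotone part admits uniformly valid confidence intervals that shrink. Their length is subject to the same rates.

\begin{corollary}\label{cor:ci}
Let $d\ge2$ and $0<\varepsilon<\frac12$.
\begin{enumerate}
\item[(a)] The interval $\xiu(\Prob_n)\pm Cr_n/\varepsilon$ contains $\xiu(P)$ with probability at least $1-\varepsilon$ for every $P\in\Mod_{d,B}$.
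\item[(b)] Every confidence interval with this coverage has, under some $P\in\Mod_{d,1}$, length at least $c\,\rl$ with probability at least $1-2\varepsilon-o(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Combine Theorem~\ref{thm:upper} with Markov's inequality.

(b) Let $t=\frac12\|s\|^2+\frac18\Gamma$. Under the mixture of the laws $P_{s+g^0}$, the interval contains a point of $(-\infty,t]$ with probability at least $1-\varepsilon$. Under the mixture of the laws $P_{s+g^1}$, it contains a point of $[t+\Gamma/10,\infty)$ with probability at least $1-\varepsilon$. By Proposition~\ref{prop:main}(c) and Lemma~\ref{lem:sub}(c), the two sampling distributions are at distance $o(1)$. So under the first mixture both events occur with probability at least $1-2\varepsilon-o(1)$.
\end{proof}

\subsection{Monotone classification and stochastic dominance}
Two other measures of monotonicity are defined by optimising over upper sets. For $X$ uniform on the cube and a label $\beta\in\{0,1\}$, the smallest error of a monotone classifier is
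\[
\operatorname{err}=\inf_{U\in\U}\Prob\bigl(\beta\ne\1_U(X)\bigr).
\]
For two distributions $\nu_1,\nu_2$ on the cube, the quantity
\[
\operatorname{dom}=\sup_{U\in\U}\bigl(\nu_1(U)-\nu_2(U)\bigr)
\]
vanishes if and only if $\nu_2$ stochastically dominates $\nu_1$.

\begin{theorem}\label{thm:other}
Let $d\ge2$. Consider the estimation of $\operatorname{err}$ from $n$ copies of $(X,\beta)$, and that of $\operatorname{dom}$ from $n$ observations of each of two distributions with densities bounded by $2$. In both problems the following hold.
\begin{enumerate}
\item[(a)] The plug-in estimator has mean absolute error at most $Cr_n$.
\item[(b)] For large $n$, every estimator has, under some distribution in the model, error at least $c\,\rl$ with probability at least $\frac13$.
\end{enumerate}
In particular, for $d\ge3$ the sample size needed for accuracy $\varepsilon$ is of exact order $\varepsilon^{-d}$.
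\end{theorem}

\begin{proof}
(a) This follows from Lemma~\ref{lem:disc}, because
\[
\Prob\bigl(\beta\ne\1_U(X)\bigr)=\Prob(\beta=1)+\Prob(X\in U,\beta=0)-\Prob(X\in U,\beta=1).
\]

(b) For a potential $G$ let $m(g)=\sup_{U\in\U}\int_Ug\,d\lambda$. By Lemma~\ref{lem:pot}(a) and Proposition~\ref{prop:main}, we always have $m(g^0)\le\Gamma/16$ and $m(g^1)\ge d\Gamma$. If $\Prob(\beta=1\mid X)=\frac12(1+g(X))$, then $\operatorname{err}=\frac12-m(g)$. If $\nu_1$ and $\nu_2$ have densities $1+g$ and $1-g$, then $\operatorname{dom}=2m(g)$. With probability tending to one, an observation from $\sL_g$ provides $n$ copies of $(X,\beta)$. Likewise, it provides $\lfloor n/2\rfloor$ observations of each of $\nu_1$ and $\nu_2$. Now apply Proposition~\ref{prop:main}(c) with $\gamma=0$, and with $2n$ in place of $n$ for the second problem, and argue as in Lemma~\ref{lem:sub}(c).
\end{proof}

\end{document}
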